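\documentclass[12pt,reqno]{amsart}
\usepackage{amscd,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\C}{\mathbf C}
\newcommand{\CC}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\LL}{\mathcal L}
\newcommand{\e}{\mathfrak e}
\newcommand{\cp}{\mathfrak c}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tsig}{\mathfrak{torsign}}

\begin{document}

\title{The $L^2$ linking form without a symmetry homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
M.~Farber proved that the torsion of the middle dimensional extended $L^2$ homology of a closed $(2q+1)$-manifold carries a canonical non-degenerate $(-1)^{q+1}$-Hermitian form. We give a short proof. The form is obtained from one explicit finite sum, and its symmetry is a change of the summation variable. We then deduce Farber's formulae for the Novikov--Shubin signature and the torsion signature of manifolds with $\pi_1=\Z$ by diagonalizing a single matrix.
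\end{abstract}

\maketitle

\section{\bf Introduction}

Linking numbers of torsion cycles in a manifold of dimension $2q+1$ have two basic properties: they are non-degenerate, and they are symmetric up to the sign $(-1)^{q+1}$. The first property is Poincar\'e duality. The second requires information about duality on the level of chains.

The main theorem of Farber's paper \cite{F2} (referred to there as Theorem 3.4) constructs a form with these two properties on the torsion part of extended $L^2$ homology. His proof starts from two dual triangulations and a chain equivalence between them, which has to be chosen symmetric. This gives a Hermitian form for a duality on the homotopy category of chain complexes. The form is carried to the category of torsion objects by a theory of push forward forms, after a coherence condition between the two dualities has been checked. For classical and twisted linking forms the symmetry is likewise derived from a homotopy between the duality map and its transpose, cf.\ \cite{CFH}, \cite{P}. The same homotopy is needed if one averages the duality map with its adjoint, as in \cite{HR}.

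Our aim is to dispense with the second triangulation, the symmetry homotopy and the push forward theory. Poincar\'e duality is the cap product with \emph{any} fundamental cycle. We take the cycle in which each top simplex occurs with all orderings of its vertices. The cap product is then exactly self-adjoint, as one sees by reading the vertices backwards, and the theorem follows from one commutative square. Apart from definitions, we use only the comparison of simplicial with singular chains and the classical Poincar\'e duality theorem, with no assertion of symmetry. The manifold may be non-orientable, the form on the coefficients may be indefinite, and the von Neumann category need not be finite. The proof occupies \S\S 2 and 3.

The product of cochains behind this formula is old. It is Whitney's commutative product \cite{Wh}, which is the antisymmetrized cup product, cf.\ \cite{SBH}. Ranicki and Sullivan \cite{RS} applied it to the signature of $4k$-manifolds and Wilson \cite{Wi} to a combinatorial star operator; it also occurs in recent work on discrete helicity \cite{Li}. Reversal of vertices is familiar from the commutativity of the cup product \cite[\S 3.2]{H}. The description of the dual torsion object in 3.2 is Farber's. What we add is the observation that these elementary devices suffice for his theorem.

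In \S 4 we reprove the three theorems of \cite{F2} on manifolds with $\pi_1=\Z$. The results of \cite{F2} on bounding manifolds, hyperbolicity and excess are not treated here.

\section{\bf Poincar\'e duality as a self-adjoint operator}

In this section we write down the duality operator and establish its properties.

\subsection{Chains and cochains}
Let $K$ be a closed connected triangulated PL manifold of dimension $n=2q+1$, with fundamental group $\pi$ and orientation character $w$. Fix an orientation of the universal cover $\tilde K$. The ring $\Lambda=\Q[\pi]$ has the involution $\bar g=w(g)g^{-1}$.

Let $\CC$ be a Hilbertian von Neumann category \cite[2.2]{F1}. We need only know that it is an additive category of Hilbertian spaces and bounded operators, closed under kernels, closures of images, the corresponding quotients, and duals. Here $A^*$ is the space of continuous antilinear functionals on $A$, and we identify $A^{**}$ with $A$.

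Let $\M$ be a right $\Lambda$-module in $\CC$ with a non-degenerate Hermitian form $\psi$. This means that $\psi:\M\to\M^*$ is an isomorphism in $\CC$, and that $\langle x,y\rangle=\psi(x)(y)$ satisfies
$$\langle x,y\rangle=\overline{\langle y,x\rangle},\qquad
\langle x\bar g,y\rangle=\langle x,yg\rangle\quad(g\in\pi).$$

Denote by $\Delta$ the complex of oriented rational simplicial chains of $\tilde K$; it is finitely generated and free over $\Lambda$. Put $C_p=\M\otimes_\Lambda\Delta_p$. Let $C^p$ consist of the $\Q$-linear maps $a:\Delta_p\to\M$ with $a(g\sigma)=a(\sigma)\bar g$, and let $\delta a=a\circ\partial$. Note that $a(v_0,\dots,v_p)$ is an alternating function of the vertices. Both $C_p$ and $C^p$ are finite sums of copies of $\M$, and the pairing
$$\langle a,m\otimes\sigma\rangle=\langle a(\sigma),m\rangle$$
identifies $C^p$ with $C_p^*$ and $\delta$ with $\partial^*$.

\subsection{The operator $\Phi$}
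If $v=(v_0,\dots,v_n)$ is an ordering of the vertices of an $n$-simplex of $\tilde K$, let $o(v)=\pm1$ be its sign relative to the orientation. Define $\Phi_p:C^p\to C_{n-p}$ by
\begin{equation}\label{phi}
\Phi_p a=\frac1{(n+1)!}\sum_v o(v)\,a(v_0,\dots,v_p)\otimes[v_p,\dots,v_n].
\end{equation}
The sum is over the finite set of $\pi$-orbits of all such $v$. A summand depends only on the orbit, because $o(gv)=w(g)o(v)$.

\begin{lemma}\label{main}
{\rm (a)} $\Phi_p^*=\Phi_{n-p}$.

{\rm (b)} $\partial\Phi_p=(-1)^{p+1}\Phi_{p+1}\delta$, and $\Phi$ is a homotopy equivalence in $\CC$ from the complex $(C^p,(-1)^{p+1}\delta)$ to the complex $(C_{n-p},\partial)$. It represents the cap product with the fundamental class of $K$.
\end{lemma}

\subsection{Two classical facts}\label{facts}
The proof of (b) uses the following.

(i) Let $O$ be the ordered simplicial and $S$ the singular rational chain complex of $\tilde K$. The natural maps $\Delta\leftarrow O\to S$ induce isomorphisms in homology \cite[\S\S 13, 34]{Mu}. Since the complexes are free, these maps are homotopy equivalences over $\Lambda$.

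(ii) \emph{Poincar\'e duality} \cite[Theorem 2.1]{W}, cf.\ \cite[\S 3.3]{H}. Let $z\in\Q^w\otimes_\Lambda S_n$ be any cycle in the fundamental class, where $\Q^w$ is $\Q$ with $\pi$ acting through $w$. For a $p$-cochain $a$ with coefficients in $\Lambda$, form $z\cap a$ by evaluating $a$ on the front $p$-face of each simplex and retaining the back $(n-p)$-face. Then $\partial(z\cap a)=(-1)^{p+1}z\cap\delta a$, and $a\mapsto z\cap a$ is a homotopy equivalence over $\Lambda$. Its homotopy class does not depend on $z$.

\subsection{Proof of Lemma \ref{main}}
(a) Put $r=n-p$. For $a\in C^p$ and $b\in C^r$ we have
\begin{align*}
(n+1)!\,\overline{\langle b,\Phi_pa\rangle}
&=\sum_v o(v)\,\langle a(v_0,\dots,v_p),\,b(v_p,\dots,v_n)\rangle,\\
(n+1)!\,\langle a,\Phi_rb\rangle
&=\sum_u o(u)\,\langle a(u_r,\dots,u_n),\,b(u_0,\dots,u_r)\rangle.
\end{align*}
Substitute $u=(v_n,\dots,v_0)$ in the second sum. Reversing $k+1$ vertices is a permutation of sign $(-1)^{k(k+1)/2}$, and $o$, $a$, $b$ are alternating. Since
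$$\tfrac12n(n+1)-\tfrac12p(p+1)-\tfrac12r(r+1)=pr,$$
corresponding terms differ by the factor $(-1)^{pr}$. This factor is $1$, because $p+r$ is odd.

(b) Consider the chain
$$z=\frac1{(n+1)!}\sum_v o(v)\otimes(v_0,\dots,v_n)\ \in\ \Q^w\otimes_\Lambda O_n.$$
An ordered $(n-1)$-simplex $u$ of $\tilde K$ is completed to an $n$-simplex by exactly two vertices $x$ and $y$, and $o(x,u)=-o(y,u)$. Inserting $x$ or $y$ at the same place in $u$ therefore gives opposite contributions to the coefficient of $u$ in $\partial z$. Hence $z$ is a cycle. Its image in $\Q^w\otimes_\Lambda\Delta_n$ is the sum of the oriented $n$-simplices, each taken once, so $z$ lies in the fundamental class.

Formula \eqref{phi} is the cap product with $z$, transported to $\Delta$ by the maps in (i). Thus (ii) gives (b) with $\Lambda$ in place of $\M$. Now apply $\M\otimes_\Lambda(-)$. The homotopy inverse and the homotopies are finite matrices over $\Lambda$, so they become morphisms of $\CC$. \qed

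\section{\bf The linking form}

In this section we recall the definition of a torsion Hermitian form and prove Farber's theorem.

\subsection{Torsion objects}
We follow \cite[1.3, \S 3]{F1}. A \emph{torsion object} $X=(\alpha:A'\to A)$ is an injective morphism of $\CC$ with dense image. A morphism $[f]$ from $X$ to $(\beta:B'\to B)$ is given by a map $f:A\to B$ such that $f\alpha=\beta f'$ for some $f':A'\to B'$, taken modulo maps of the form $\beta k$. All these maps belong to $\CC$. The duality functor is
$$\e(X)=(\alpha^*:A^*\to A'^*),\qquad \e([f])=[f'^*],$$
so that $\e\e(X)=X$. A \emph{form} is a morphism $\phi:X\to\e(X)$. It is \emph{non-degenerate} if it is invertible, and \emph{$\eta$-Hermitian} if $\e(\phi)=\eta\phi$.

\subsection{Torsion in homology and cohomology}
The torsion parts of the extended homology $\mathcal H_q(K;\M)$ and of the extended cohomology $\mathcal H^{q+1}(K;\M)$ are
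$$T_q=(\partial:C_{q+1}/Z_{q+1}\to\overline B_q),\qquad
T^{q+1}=(\delta:C^q/Z^q\to\overline B{}^{q+1}).$$
Here $Z$ stands for (co)cycles and $\overline B$ for the closure of the (co)boundaries. This construction is a functor on complexes in $\CC$. It takes homotopy equivalences to isomorphisms, since a map $\partial k+k\partial$ equals $\partial k$ on $\overline B$.

Because $\delta=\partial^*$, the annihilator of $\overline B_q$ is $Z^q$, and the annihilator of $Z_{q+1}$ is $\overline B{}^{q+1}$. Therefore
$$\e(T_q)=T^{q+1},\qquad \e(T^{q+1})=T_q.$$

\begin{theorem}[Farber \cite{F2}]\label{link}
Let $K$ be a closed connected PL manifold of dimension $2q+1$, and let $\M$ be a $\Lambda$-module in a Hilbertian von Neumann category. An orientation of $\tilde K$ and a non-degenerate Hermitian form $\psi$ on $\M$ determine non-degenerate $(-1)^{q+1}$-Hermitian forms
$$\LL:T_q\to\e(T_q),\qquad P:T^{q+1}\to\e(T^{q+1}).$$
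They do not depend on the triangulation, and they are preserved by homotopy equivalences which respect the orientations and the coefficients.
\end{theorem}

\begin{proof}
Put $\eta=(-1)^{q+1}$. By Lemma \ref{main}(b) the square
$$\begin{CD}
C^q/Z^q @>{\delta}>> \overline B{}^{q+1}\\
@V{\eta\Phi_q}VV @VV{\Phi_{q+1}}V\\
C_{q+1}/Z_{q+1} @>{\partial}>> \overline B_q
\end{CD}$$
commutes and defines an isomorphism $P=[\Phi_{q+1}]:T^{q+1}\to T_q$. By Lemma \ref{main}(a),
$$\e(P)=[\eta\Phi_q^*]=[\eta\Phi_{q+1}]=\eta P.$$
Set $\LL=P^{-1}$. Then $\e(\LL)=\e(P)^{-1}=\eta\LL$.

Finally, let $f:K\to K'$ be a homotopy equivalence as in the statement, for instance the identity map between two triangulations. The cycle $f_*z$ lies in the fundamental class of $K'$, and $f_*(z\cap f^*a)=f_*z\cap a$. By \ref{facts} this gives $f_*\,P\,\e(f_*)=P'$. Taking inverses, we get $\LL=\e(f_*)\,\LL'f_*$.
\end{proof}

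\subsection{Comparison with the original construction}
In \cite{F2} the linking form is the map of torsion parts induced by intersection with dual cells. This is the classical description of the inverse of the cap product, cf.\ \cite[\S\S 65--67]{Mu}. So $\LL$ is Farber's form, up to the convention for the sign of intersection numbers. His cohomological version is stated for left modules; one passes to these by the rule $gm=m\bar g$.

\subsection{Example: the circle}
Let $K=S^1$, and suppose that the generator $t$ of $\pi$ acts so that $t-1$ is injective with dense image. Formula \eqref{phi} sends a cochain with value $m$ on one edge $[v_0,v_1]$ to $\frac12m\otimes(v_0+v_1)$. Under the usual identifications $T_0=(t-1:\M\to\M)$ and $T^1=(t^{-1}-1:\M\to\M)$ we obtain $P=[1]$. Hence $\LL=[1]=[\frac12(1+t^{-1})]$, which is the answer found in \cite{F2}.

\section{\bf Signatures of manifolds with $\pi_1=\Z$}

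In this section we express the signatures of $\LL$ through the Blanchfield form. In \cite{F2} this is done by means of a functor from modules over germs of analytic functions to torsion objects, the push forward theory, and results of \cite{FL}. We keep the idea of localizing at a point of the circle, but read both forms from the same matrix.

\subsection{The invariants}
Let $K$ be oriented, let $\pi=\Z$ with generator $t$, and let $\M=\ell^2(\Z)=L^2(S^1)$, where $t$ acts as multiplication by the coordinate function. The category $\CC$ consists of measurable fields of finite dimensional Hilbert spaces over $S^1$. Put $\theta=1$ for $q$ odd and $\theta=-i$ for $q$ even. Then $\bar\theta=\eta\theta$, and $\theta\LL$ is Hermitian.

The \emph{discriminant form} of an injective self-adjoint operator $\beta$ is the identity morphism of the self-dual torsion object $(\beta:A\to A)$. Suppose that $\theta\LL$ is congruent to such a form. Given a trace $\tr$ on $\CC$, let $F_\pm(\lambda)$ be the trace of the spectral projection of $\pm\beta$ for $(0,\lambda]$. The \emph{Novikov--Shubin signature} $(\cp_+,\cp_-)$ and the \emph{torsion signature} are
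$$\cp_\pm(\LL)=\Big(\liminf_{\lambda\to0+}\frac{\ln F_\pm(\lambda)}{\ln\lambda}\Big)^{-1},\qquad
\tsig_{\tr}(\LL)=F_+(0+)-F_-(0+),$$
where $\cp_\pm=0$ if $F_\pm$ vanishes near $0$. These numbers do not depend on $\beta$, because in this category the positive and negative parts of a form are unique up to isomorphism \cite[Theorem 7.7]{F1}. We need that result only for the definition.

Fix $c\in S^1$ and write $t=ce^{i\tau}$. As in \cite{F2}, we consider the traces
$$\tr_J f=\int_J\Tr f\,d\tau,\qquad
\tr_\pm f=\mathrm{Lim}_\omega\ m\int_{0<\pm\tau<1/m}\Tr f\,d\tau,$$
where $J$ is a proper closed arc containing $c$, and $\mathrm{Lim}_\omega$ is a Banach limit as $m\to\infty$.

\subsection{The Blanchfield form}
Let $R\subset\C(t)$ be the ring of functions regular at $c$, with the antilinear involution $\bar t=t^{-1}$. It is a discrete valuation ring, and its maximal ideal is generated by the real element
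$$s=-2i\,\frac{t-c}{t+c}=2\tan(\tau/2).$$
Let $H_c$ be the torsion submodule of $H_q(K;R)$. The \emph{support} of $K$ is the finite set of those $c\in S^1$ for which $H_c\ne0$.

The operators $\partial$, $\delta$, $\Phi$ are matrices of Laurent polynomials, and Lemma \ref{main} holds for them over $R$. Given $x,y\in H_c$, choose a cocycle $a$ over $R$ such that $\Phi_{q+1}a$ represents $x$, and a chain $v$ over $\C(t)$ such that $\partial v$ represents $y$. The \emph{Blanchfield form} is
$$\{x,y\}=\langle a,v\rangle\in\C(t)/R.$$
For $k\ge1$ let $n_k^\pm$ be the numbers of positive and negative squares of the form $(x,y)\mapsto(\theta s^k\{x,y\})(c)$ on $\ker s^k\subset H_c$. In \cite{F2} the function $g=ic/(t-c)$ is used in place of $s^{-1}$; the numbers are the same, since $(sg)(c)=1$.

Let $h^\pm_{\rm ev}$ and $h^\pm_{\rm odd}$ be the largest even and the largest odd $k$ with $n_k^\pm>0$, or $0$ if there is no such $k$.

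\begin{theorem}[Farber \cite{F2}]\label{sign}
Suppose that $c$ is the only point of the support which lies in $J$.

{\rm (a)} If $c$ is an interior point of $J$, then for the trace $\tr_J$
$$\cp_\pm(\LL)=\max\{h^\pm_{\rm ev},\,h^+_{\rm odd},\,h^-_{\rm odd}\}.$$

{\rm (b)} If $c$ is the terminal point of $J$ in the anticlockwise direction, then for the trace $\tr_J$
$$\cp_\pm(\LL)=\max\{h^\pm_{\rm ev},\,h^\mp_{\rm odd}\}.$$

{\rm (c)} $\tsig_{\tr_\pm}(\LL)=\sum_k(\pm1)^k(n_k^+-n_k^-)$.
\end{theorem}

The proof rests on the following normal form.

\begin{lemma}\label{diag}
The modules of $(q+1)$-chains and $q$-chains over $R$ have bases in which
$$\partial=\alpha\oplus1\oplus0,\qquad
\alpha=\diag(u_1s^{k_1},\dots,u_rs^{k_r}),$$
with $k_j\ge1$ and units $u_j=\bar u_j$, and in which the upper left $r\times r$ block of $\Phi_{q+1}$ is $\theta\cdot1$. Cochains are given the dual bases.
\end{lemma}

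\begin{proof}
The Smith normal form gives $\partial=\alpha\oplus1\oplus0$, where $\alpha$ is square, $\det\alpha\ne0$ and $\alpha(c)=0$. The torsion submodules of $H_q(K;R)$ and $H^{q+1}(K;R)$ are then $\coker\alpha$ and $\coker\alpha^*$. Write the upper left block of $\Phi_{q+1}$ as $\theta h$. By Lemma \ref{main} we have $\alpha h^*=h\alpha^*$, and $h$ maps $\coker\alpha^*$ onto $\coker\alpha$. Since $\alpha(c)=0$, the matrix $h(c)$ is onto, so $h$ is invertible over $R$. After a change of basis in the $q$-chains we may assume that $h=1$, and then $\alpha=\alpha^*$.

Changing coordinates in the first blocks, by a matrix $U$ on $q$-chains and by $(U^*)^{-1}$ on $(q+1)$-chains, preserves $h=1$ and replaces $\alpha$ by $U\alpha U^*$. It remains to diagonalize a Hermitian matrix in the usual way. Write $\alpha=s^k\alpha_0$ with $\alpha_0(c)\ne0$. A nonzero Hermitian complex matrix has a non-isotropic vector, so we may assume that the first diagonal entry of $\alpha_0$ is a unit. Use it to clear the first row and column, and proceed by induction.
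\end{proof}

\subsection{Proof of Theorem \ref{sign}}
Work in the bases of Lemma \ref{diag}, and let $\epsilon_j$ be the sign of $u_j(c)$. In the definition of the Blanchfield form we may take $a=\theta^{-1}x$ and $v=\alpha^{-1}y$. Thus
$$H_c=\bigoplus_jR/s^{k_j}R,\qquad
\theta\{x,y\}=\sum_j\frac{x_j\bar y_j}{u_js^{k_j}}.$$
Let $x,y\in\ker s^k$. Multiply this sum by $s^k$ and evaluate at $c$. The terms with $k_j<k$ vanish. So do those with $k_j>k$, because $s^{k_j-k}$ then divides both $x_j$ and $y_j$. Hence
\begin{equation}\label{count}
n_k^\pm=\#\{j:\ k_j=k,\ \epsilon_j=\pm1\}.
\end{equation}

Choose a small closed arc $I_c$ around $c$ on which $s$ is regular and on which the changes of bases and the $u_j$ are regular and invertible. The same bases may be used with coefficients in $L^2(I_c)$. The blocks $1$ and $0$ of $\partial$ give no torsion, and $P=[\theta]$ on the remaining block. So the part of $\theta\LL$ over $I_c$ is the discriminant form of $\alpha$.

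Do this at every point of the support, with disjoint arcs of which only $I_c$ meets $J$. On the closure of the complement of these arcs $\partial$ has constant rank; there it has closed range and gives no torsion. Hence $\theta\LL$ is the orthogonal sum of the discriminant forms over the arcs, and only $I_c$ contributes to our traces.

On the side of $c$ where $\tau$ has sign $\rho$, the function $u_js^{k_j}$ has sign $\epsilon_j\rho^{k_j}$. For small $\lambda$, the part of this side where $|u_js^{k_j}|\le\lambda$ is an interval adjacent to $c$, of length comparable to $\lambda^{1/k_j}$. The number $F_\pm(\lambda)$ is the sum of the traces of the indicator functions of these intervals, over all pairs $(j,\rho)$ with $\epsilon_j\rho^{k_j}=\pm1$.

For $\tr_J$, a pair contributes a quantity comparable to $\lambda^{1/k_j}$ if $J$ covers the side $\rho$, and $0$ otherwise. So $\cp_\pm$ is the largest $k_j$ which contributes to $F_\pm$. Both sides are covered in case (a), and only $\rho=-1$ in case (b). Together with \eqref{count} this proves (a) and (b).

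For $\tr_\rho$, each interval on the side $\rho$ has trace $1$, and each interval on the other side has trace $0$. Therefore $\tsig_{\tr_\rho}(\LL)=\sum_j\epsilon_j\rho^{k_j}$, which by \eqref{count} is (c). \qed

\end{document}
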